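\documentclass{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kbar}{\overline{\mathcal{K}}_{n,j}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\OdR}{\Omega_{dR}}

\begin{document}
\title{On the vanishing of hidden and infinite faces of configuration space integrals for long embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yoshioka constructed a cochain map from a complex of decorated graphs to the de Rham complex of the space of long embeddings $\R^j\to\R^n$ modulo immersions, for $n-j\geq 2$. His theorem covers $j\geq 3$, and $j=2$ up to three loops. We give a shorter proof, in which one vanishing lemma for the standard linear embedding replaces all the degree estimates. No bound on the number of loops is needed. The same lemma shows that the decorations can be dropped: if the direction maps are twisted by the path of immersions, every hidden face contributes zero, and we obtain a cochain map on the plain graph complex itself. The two constructions agree up to cochain homotopy.
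\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An embedding or immersion $\R^j\to\R^n$ is called \textit{long} if it agrees with the standard inclusion $\iota$ off a compact set. The space $\Kbar$ of \textit{long embeddings modulo immersions} consists of long embeddings equipped with a path of long immersions ending at $\iota$. We assume $n-j\geq 2$ and $j\geq 2$. The case $j=1$ is treated in Remark \ref{j=1}.

For $n-j\geq 3$, embedding calculus expresses the rational homotopy of $\Kbar$ through graph complexes \cite{AT, FTW}. A more geometric link with graphs, which is also available in codimension two, comes from the \textit{configuration space integrals} of Bott, Cattaneo, Rossi, Sakai and Watanabe \cite{Bot, CR, Sak, SW, Wat}. They attach a differential form $I(\Gamma)$ to a graph $\Gamma$. By Stokes' theorem, $dI(\Gamma)$ is a sum over the faces of a compactified configuration space. Contractions of edges account for some of these faces. The other collisions, called \textit{hidden faces}, and the \textit{infinite faces} have to be shown to vanish or be compensated.

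Yoshioka \cite{Yos1} compensated the hidden faces as follows. He organized them into a dg algebra $A_{n,j}$ and decorated the vertices of graphs by elements of its acyclic bar complex. This gives the \textit{decorated graph complex} $DGC_{n,j}$, which projects onto the \textit{plain graph complex} $PGC_{n,j}$. Integrating the decorations by Chen's iterated integrals, he extended $I$ to a map $\overline{I}$ on $DGC_{n,j}$. His main theorem says that $\overline{I}$ is a cochain map if $j\geq 3$, and also if $j=2$ on graphs of first Betti number $g\leq 3$. The resulting cocycles have since been paired with explicit cycles \cite{Yos2, Iri}. We give a simpler proof of this theorem, which also removes the restriction on $g$.

\begin{theorem}[Theorem \ref{decorated}]
\label{main1}
For all $j\geq 2$ and $n-j\geq 2$, Yoshioka's map
\[
\overline{I}: DGC_{n,j}\longrightarrow \OdR(\Kbar)
\]
is a cochain map on the whole complex.
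\end{theorem}

The proof in \cite{Yos1} first shows that $A^0_{n,j}=\R$, by counting cut vertices to bound the number of internal black vertices in terms of $g$. It then repeats this estimate, with further case distinctions, for the infinite faces of plain and of decorated graphs. These estimates concern the total degree of a graph, and for $j=2$ they stop at $g=3$. We use none of them. What is needed is only that, for the \textit{fixed} linear map $\iota$, the integral of a graph over its configurations modulo translations and dilations is zero unless the graph is a single edge (Lemma \ref{vanishing}). To see this we discard the solid edges and count degrees in one dashed component. The lemma disposes of the infinite faces, and it is also exactly the hypothesis that Chen's construction requires.

The lemma suggests a second simplification. A hidden face sees the embedding only through its derivative, and the path of immersions tells us how to move that derivative to $\iota$. We can build this motion into the direction maps.

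\begin{theorem}[Theorems \ref{plain} and \ref{comparison}]
\label{main2}
Configuration space integrals with twisted direction maps give a cochain map
\[
\widehat{I}: PGC_{n,j}\longrightarrow \OdR(\Kbar).
\]
The projection $p: DGC_{n,j}\to PGC_{n,j}$ is a quasi-isomorphism, and $\overline{I}$ is cochain homotopic to $\widehat{I}\circ p$.
\end{theorem}

Thus all the cohomology classes constructed in \cite{Yos1} can be obtained with no hidden face algebra, bar complex or iterated integral.

The ingredients have the following sources. The treatment of vertices of low valence, and of graphs in the plane, is Kontsevich's \cite{Kon1, Kon2}. The count in a dashed component is the one by which Turchin and Willwacher \cite[Section 5]{TW}, improving on Lambrechts and Voli\'c \cite{LV}, proved relative formality of the little disks operads in codimension at least two. Normalizing a propagator along the diagonal by a framing goes back to Kontsevich \cite{Kon1} and Kuperberg and Thurston \cite{KT}, and Leturcq \cite{Let} used it for high-dimensional long knots. The complexes and the map $\overline{I}$ are Yoshioka's. So is the fact that $p$ is a quasi-isomorphism, whose proof was suggested to him by Turchin. Our contribution is the reduction of his theorem to Lemma \ref{vanishing}, and the twist which makes that lemma apply to every face. The comparison of $PGC_{n,j}$ with the complexes of embedding calculus in \cite{Yos1} is a separate, algebraic matter, which we neither use nor revisit.

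In Section \ref{prelim}, we recall plain graphs and their configuration spaces. In Section \ref{faces}, we prove the vanishing lemma and evaluate Stokes' formula. In Section \ref{twisted}, we construct $\widehat{I}$. In Section \ref{dec}, we recall the decorated graph complex, prove Theorem \ref{main1}, and compare the two maps. For Theorem \ref{main1} alone, one can take the trivial twist throughout and skip Section \ref{twisted}.

\section{Preliminaries}
\label{prelim}

\subsection{The space of long embeddings modulo immersions}

Coefficients are real, and $\Inj$ is the manifold of injective linear maps $\R^j\to\R^n$. A point of $\Kbar$ is a path $(f_t)_{t\in[0,1]}$ of long immersions such that $f_0$ is an embedding and $f_1=\iota$. \textit{Families} are smooth, are parametrized by a compact manifold with corners, and agree with $\iota$ outside one compact subset of $\R^j$. An element of $\OdR(\Kbar)$ assigns a form on $\Delta^m$ to each family $(f_{q,t})_{q\in\Delta^m}$ of such paths, compatibly with faces and degeneracies.

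\subsection{The plain graph complex $PGC_{n,j}$}

\begin{definition}[Graphs]
A \textit{graph} $\Gamma$ has a set $V$ of \textit{black} and \textit{white} vertices, and has \textit{solid} and \textit{dashed} edges. Both ends of a solid edge are black, and there are no loop edges. A \textit{label} orders the vertices (black first), orders the edges, and directs each edge. Black vertices, white vertices, solid edges and dashed edges have degrees $-j$, $-n$, $j-1$ and $n-1$. The \textit{orientation relations} say that reordering acts by the Koszul sign, and that reversing a solid or dashed edge acts by $(-1)^j$ or $(-1)^n$. A graph with a \textit{double edge}, that is, two edges of the same type with the same ends, is set equal to zero.
\end{definition}

\begin{notation}
For $S\subset V$, let $\Gamma_S$ be the full subgraph on $S$. Let $\Gamma/S$ be the result of collapsing $\Gamma_S$ to a vertex $[S]$, which is black if $S$ contains a black vertex and white otherwise. Let $\Gamma^S$ be the result of collapsing $\Gamma_{V\setminus S}$ to a \textit{black} vertex $\ast$. If $S=V$, then $\ast$ is a new isolated vertex.
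\end{notation}

\begin{definition}
A vertex is \textit{stable} if it has valence at least three or is a black end of a dashed edge. A \textit{unit graph} consists of two vertices and one edge joining them, which is either solid, or dashed with at least one white end. We put $\eta(\Gamma)=1$ for a unit graph whose edge runs from the first vertex to the second, and extend this by the orientation relations. For all other graphs we put $\eta(\Gamma)=0$.
\end{definition}

\begin{definition}[\cite{Yos1}]
The complex $PGC_{n,j}$ is spanned by the connected labeled graphs in which every vertex is stable and some black vertex lies on a dashed edge. Its differential contracts unit subgraphs:
\[
d\Gamma=\sum_{S\subset V,\ |S|\geq 2}\sigma(S)\,\eta(\Gamma_S)\,\Gamma/S .
\]
The signs $\sigma(S)$ are specified in Notation \ref{signs}.
\end{definition}

\subsection{Configuration spaces and their faces}

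Let $f$ be a long embedding or an element of $\Inj$. The space $C_\Gamma(f)$ consists of configurations of distinct points $y_v\in\R^n$ $(v\in V)$ such that $y_v=f(x_v)$, $x_v\in\R^j$, for each black $v$. It is oriented by the label. The \textit{direction} of an edge $(u,v)$ is that of $x_v-x_u$ if the edge is solid, and that of $y_v-y_u$ if it is dashed. Pull back the standard volume form of total volume one on $S^{j-1}$ or $S^{n-1}$ by each direction, and let $\omega(\Gamma)$ be the product of these closed forms. The original configuration space integral is $I(\Gamma)=\int_{C_\Gamma(f_0)}\omega(\Gamma)$.

For $L\in\Inj$ and $|V|\geq 2$, let $B_\Gamma(L)$ be the quotient of $C_\Gamma(L)$ by dilations and by translations along $L(\R^j)$. If there is no black vertex, we divide by all translations. With $b$ black and $w$ white vertices,
\begin{equation}
\label{dim}
\dim B_\Gamma=
\begin{cases}
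nw+j(b-1)-1 & (b\geq 1),\\
nw-n-1 & (b=0).
\end{cases}
\end{equation}
The form $\omega(\Gamma)$ descends to $B_\Gamma$. We orient the groups so that, for two vertices, the direction from the first to the second is an orientation preserving map from $B_\Gamma$ to a sphere. We use the standard Fulton--MacPherson compactification, in the following form.

\begin{theorem}[{\cite[Appendix]{BT}; see also \cite{CR, Sak, Let}}]
\label{FM}
For a family $(f_q)_{q\in X}$ of long embeddings, the spaces $C_\Gamma(f_q)$ are the interiors of the fibers of a bundle over $X$ of compact manifolds with corners. The directions of the edges and the positions $x_v\in\R^j\cup\infty$, $y_v\in\R^n\cup\infty$ extend smoothly. The open faces of codimension one are as follows.
\begin{itemize}
\item \textit{Collision faces}, one for each $S\subset V$ with $|S|\geq 2$. The face fibers over $C_{\Gamma/S}(f_q)$ with fiber $B_{\Gamma_S}((df_q)_{x_{[S]}})$; if $S$ is all white, no derivative is involved. The directions of the edges of $\Gamma_S$ are read in the fiber, and the others in the base.
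\item \textit{Infinite faces}, one for each non-empty $S\subset V$, where the points of $S$ go to infinity. The face is $C_{\Gamma_{V\setminus S}}(f_q)\times B_{\Gamma^S}(\iota)$. The directions of the edges meeting $S$ are read in the second factor, and the others in the first.
\end{itemize}
The spaces $B_\Gamma(L)$ have a similar compactification over $\Inj$. Its open faces of codimension one are $B_{\Gamma/S}(L)\times B_{\Gamma_S}(L)$ for $S\subsetneq V$, $|S|\geq 2$.
\end{theorem}

\begin{notation}[Signs]
\label{signs}
In each differential of this paper, the term indexed by $S$ corresponds to a collision face. Its sign $\sigma(S)$ is the sign with which that face enters Stokes' formula $d\int\alpha=\int d\alpha\pm\int_\partial\alpha$, when the face is oriented as base times fiber and the factors are put in the displayed order by the Koszul rule. It depends only on labels and degrees. The explicit signs of \cite{Yos1} are chosen by the same rule. The rule also gives $d^2=0$: each double collapse occurs twice, and two adjacent faces induce opposite orientations on their common corner.
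\end{notation}

\section{The vanishing lemma and the face formula}
\label{faces}

\subsection{The vanishing lemma}

For a labeled graph with at least two vertices, put
\[
J(\Gamma)=\int_{B_\Gamma}\omega(\Gamma)\in\OdR(\Inj),\qquad
c(\Gamma)=\int_{B_\Gamma(\iota)}\omega(\Gamma)\in\R .
\]
Thus $c(\Gamma)$ is the pullback of $J(\Gamma)$ to the point $\iota$. It is zero unless $\deg\omega(\Gamma)=\dim B_\Gamma$.

\begin{rem}
\label{motion}
Suppose that every configuration admits a motion which fixes two vertices, moves a third, and keeps the directions of all edges constant. Its velocity in $B_\Gamma(L)$ is non-zero, because a non-zero vector field $y\mapsto\lambda y+a$ has at most one zero. So at every point $\omega(\Gamma)$ is annihilated by a non-zero vertical vector, and $J(\Gamma)=0$.
\end{rem}

We quote one vanishing theorem, for the case $j=2$ only. It is used in \cite{Yos1} as well.

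\begin{theorem}[{\cite[Section 6.6]{Kon2}; see also \cite{Kho}}]
\label{planar}
For $k\geq 3$, any product of $2k-3$ forms $d\arg(x_v-x_u)$ has integral zero over the space of $k$ distinct points in the plane modulo translations and dilations.
\end{theorem}

\begin{lemma}[The vanishing lemma]
\label{vanishing}
Every graph $\Gamma$ with at least two vertices satisfies $c(\Gamma)=\eta(\Gamma)$.
\end{lemma}

\begin{proof}
If $|V|=2$, then $B_\Gamma(\iota)$ is $S^{j-1}$ when both vertices are black, and $S^{n-1}$ otherwise. The form $\omega(\Gamma)$ has top degree exactly when $\Gamma$ is a unit graph, and the claim follows. Let $|V|\geq 3$. We show that $c(\Gamma)=0$.

\textit{Step 1: some vertex $v$ is not stable.} Then $v$ moves in $\R^r$, with $r=j$ or $n$, and has at most two edges, whose directions lie in $S^{r-1}$. If $v$ has at most one edge, slide $v$ along that edge, or arbitrarily if there is none, and apply Remark \ref{motion}. If $v$ has two edges, direct them as $u\to v\to u'$. The map $y_v\mapsto y_u+y_{u'}-y_v$ is an involution of $B_\Gamma(\iota)$ off a null set. It multiplies the orientation by $(-1)^r$. It exchanges the two directions, so it multiplies $\omega(\Gamma)$ by $(-1)^{r-1}$. Hence $c(\Gamma)=-c(\Gamma)$.

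\textit{Step 2: all vertices are stable, and there is a dashed edge.} Let $H$ be a connected component of the graph formed by the dashed edges and their ends. Say it has $b$ black vertices, $w$ white vertices and $e$ edges. Its white vertices have valence at least three in $H$, and it is connected, so
\[
2e\geq 3w+b,\qquad e\geq w+b-1 .
\]
If $b\geq 1$, these inequalities and $n-2\geq j$ give
\[
\deg\omega(H)-nw=(n-3)(e-w)+(2e-3w)\geq (n-3)(b-1)+b\geq j(b-1)+1 .
\]
If $b=0$, then $e\geq w$, and the same identity gives $\deg\omega(H)-nw\geq 0$. In both cases $\deg\omega(H)>\dim B_H(\iota)$ by \eqref{dim}. The factor $\omega(H)$ of $\omega(\Gamma)$ is pulled back from $B_H(\iota)$, so it is identically zero on $B_\Gamma(\iota)$.

\textit{Step 3: all vertices are stable, and there is no dashed edge.} Then all vertices are black and have valence at least three. If $j\geq 3$, we get $\deg\omega(\Gamma)\geq\frac32(j-1)|V|\geq j|V|>\dim B_\Gamma$. If $j=2$, apply Theorem \ref{planar}.
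\end{proof}

\subsection{The face formula}

\begin{definition}[Twists]
Let $(f_q)_{q\in X}$ be a family of long embeddings. A \textit{twist} is a smooth map
\[
T: X\times\R^n\times\R^n\longrightarrow GL_n^+(\R),\qquad T_q(y,y')=T_q(y',y),
\]
which equals the identity outside a compact set. We define $\omega_T(\Gamma)$ like $\omega(\Gamma)$, except that a dashed edge $(u,v)$ is given the direction of $T_q(y_u,y_v)(y_v-y_u)$. The \textit{twisted derivative} is
\[
L: X\times\R^j\longrightarrow\Inj,\qquad L(q,x)=T_q(f_q(x),f_q(x))\circ(df_q)_x .
\]
\end{definition}

The form $\omega_T(\Gamma)$ is closed and vanishes if there is a double edge. Its integrals respect the orientation relations, since $T$ is symmetric. It extends smoothly to the compactification, since $T$ extends by the identity to $(\R^n\cup\infty)^2$.

\begin{prop}[The face formula]
\label{formula}
Let $\Gamma$ be a labeled graph whose white vertices are stable. For each black vertex $v$, let $\zeta_v$ be a form on $X\times\R^j$. Assume that either $\zeta_v$ has compact support, or $\zeta_v=1$ and $v$ is stable. Put $\zeta=\bigwedge_v\zeta_v(q,x_v)$. Then
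\begin{equation}
\label{stokes}
d\int_{C_\Gamma}\omega_T(\Gamma)\wedge\zeta
=\int_{C_\Gamma}d\bigl(\omega_T(\Gamma)\wedge\zeta\bigr)
+\sum_{S\subset V,\ |S|\geq 2}\sigma(S)\int_{C_{\Gamma/S}}\omega_T(\Gamma/S)\wedge\zeta|_S\wedge L^*J(\Gamma_S).
\end{equation}
Here $\zeta|_S$ is obtained by putting $x_v=x_{[S]}$ for the black $v\in S$, and $L$ is evaluated at $(q,x_{[S]})$. If $S$ is all white, the last factor means the constant $\eta(\Gamma_S)$.
\end{prop}

\begin{proof}
We apply Stokes' theorem and evaluate the faces listed in Theorem \ref{FM}.

On the collision face of $S$, all dashed edges of $\Gamma_S$ are twisted by the same matrix $T_q(y_{[S]},y_{[S]})$. Apply this matrix to the points $y_v$ of the infinitesimal configuration, leaving the $x_v$ unchanged. This maps the fiber $B_{\Gamma_S}((df_q)_{x_{[S]}})$ diffeomorphically onto $B_{\Gamma_S}(L(q,x_{[S]}))$ and preserves orientation. So we have a bundle map covering $L$, and it pulls $\omega(\Gamma_S)$ back to $\omega_T(\Gamma_S)$. The other factors come from the base $C_{\Gamma/S}$. Integrating along the fiber therefore gives the term of \eqref{stokes} indexed by $S$. If $S$ is all white, the same map goes to the fixed space $B_{\Gamma_S}$, and the fiber integral is $c(\Gamma_S)=\eta(\Gamma_S)$.

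On the infinite face of $S$, the integrand is zero if some $\zeta_v$ with $v\in S$ has compact support. Otherwise all vertices of $S$ are stable, and their forms $\zeta_v$ are $1$. The edges meeting $S$ are untwisted on this face, so the integral has the factor $c(\Gamma^S)=\eta(\Gamma^S)$. If $\Gamma^S$ were a unit graph, $S$ would be one vertex with one edge, and the vertex would be white or the edge solid. Such a vertex is not stable. Hence $\eta(\Gamma^S)=0$.
\end{proof}

\section{The twisted configuration space integrals $\widehat{I}: PGC_{n,j}\to\OdR(\Kbar)$}
\label{twisted}

\begin{lemma}
\label{twist}
To each simplex $(f_{q,t})_{q\in\Delta^m}$ of $\Kbar$ one can assign twists $T^s$ of the family $(f_{q,0})$, smooth in $s\in[0,1]$ and compatible with faces and degeneracies, such that $T^0=1$ and the twisted derivative for $T^s$ is $(df_{q,s})_x$.
\end{lemma}

\begin{proof}
Write $D_t=(df_{q,t})_x$, and let $R_t=R_{q,t}(x)\in GL_n^+(\R)$ be the solution of the linear equation
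\[
\dot R_t=\dot D_t\,(D_t^{\top}D_t)^{-1}D_t^{\top}\,R_t,\qquad R_0=1 .
\]
Then $R_tD_0=D_t$, since both sides solve this equation and agree at $t=0$. Also $R_t=1$ for $x$ outside a compact set.

Call $\varepsilon>0$ \textit{small} at $q$ if $(x,\nu)\mapsto f_{q,0}(x)+\nu$ embeds the bundle of closed normal disks of radius $\varepsilon$. Choose a smooth function $\varepsilon(q)$ which is small at every $q$. Fix a smooth $\beta:[0,\infty)\to[0,1]$ with $\beta(0)=1$ and $\beta=0$ on $[\frac12,\infty)$. If the midpoint of $y$ and $y'$ is $f_{q,0}(x)+\nu$ with $\nu$ normal and $|\nu|\leq\varepsilon(q)$, put
\[
T^s_q(y,y')=R_{q,t}(x),\qquad t=s\,\beta\!\left(\frac{|\nu|^2+|y-y'|^2}{\varepsilon(q)^2}\right).
\]
Otherwise put $T^s_q(y,y')=1$. This is a twist, $T^0=1$, and the twisted derivative is $R_sD_0=D_s$.

The only choice that depends on the simplex is $\varepsilon$. We make it by induction on the dimension of non-degenerate simplices, and pull back to the degenerate ones. The compatible smooth functions already chosen on the faces of $\Delta^m$ extend smoothly to $\Delta^m$ \cite[Section 11]{FHT}. Smallness is an open condition, so the extension is small near $\partial\Delta^m$. By compactness, some constant is small on all of $\Delta^m$. Join the two by a cutoff function. The result is small, because any positive number below a small one is small.
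\end{proof}

\begin{theorem}[Theorem \ref{main2}, first part]
\label{plain}
The formula
\[
\widehat{I}(\Gamma)=\int_{C_\Gamma(f_{q,0})}\omega_{T^1}(\Gamma)
\]
defines a cochain map $\widehat{I}: PGC_{n,j}\to\OdR(\Kbar)$.
\end{theorem}

\begin{proof}
The twisted derivative for $T^1$ is the constant $\iota$. So $L^*J(\Gamma_S)=c(\Gamma_S)=\eta(\Gamma_S)$ by Lemma \ref{vanishing}, and \eqref{stokes} with $\zeta=1$ reads $d\widehat{I}(\Gamma)=\widehat{I}(d\Gamma)$.
\end{proof}

\section{The decorated graph complex}
\label{dec}

\subsection{The hidden face dg algebra $A_{n,j}$}

\begin{definition}[\cite{Yos1}]
\label{defA}
Take the free graded commutative algebra on labeled graphs with at least two vertices. The degree of a generator $\Gamma$ is $\deg\omega(\Gamma)-\dim B_\Gamma$, and its differential is
\[
d\Gamma=\sum_{S\subsetneq V,\ |S|\geq 2}\sigma(S)\ \Gamma/S\cdot\Gamma_S .
\]
The algebra $A=A_{n,j}$ is the quotient by the differential ideal generated by the following relations.
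\begin{itemize}
\item[(a)] The orientation relations hold, and graphs with a double edge are zero.
\item[(b)] Graphs of negative degree and monomials of degree at least $nj$ are zero.
\item[(c)] $\Gamma=\eta(\Gamma)$ if $\Gamma$ is a unit graph, or is disconnected, or has no black vertex on a dashed edge.
\item[(d)] $\Gamma_1\cup_v\Gamma_2=0$ if each $\Gamma_i$ has at least two vertices, and either $v$ is black or $\Gamma_1$ is all white.
\item[(e)] Let $U$ be a component of $\Gamma\setminus\{v_1,v_2\}$, where $v_1=v_2$ is allowed. Assume that $U$ is all white or that $v_1$ and $v_2$ are black. Let $\Gamma'$ be obtained by exchanging $v_1$ and $v_2$ as ends of the edges leaving $U$. Then $\Gamma=(-1)^{nk+jl}\Gamma'$. Here $k$ counts the white vertices of $U$ and the dashed edges meeting $U$, and $l$ counts the black vertices of $U$ and the solid edges meeting $U$.
\end{itemize}
\end{definition}

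\begin{lemma}
\label{J}
The integral $J$ induces a morphism of dg algebras $A\to\OdR(\Inj)$. Its pullback to the point $\iota$ is the augmentation of $A$ sending each graph $\Gamma$ to $\eta(\Gamma)$.
\end{lemma}

\begin{proof}
Extend $J$ multiplicatively. Stokes' theorem on $B_\Gamma$ gives $dJ=Jd$, so it suffices to check the listed relations. Relation (a) is clear. For (b), scaling $L$ and all the $y_v$ together changes no direction, so $J(\Gamma)$ is pulled back from the manifold $\Inj/\R_{>0}$ of dimension $nj-1$.

For (c), a unit graph, or a connected graph with no black vertex on a dashed edge, has an integral independent of $L$. So $J(\Gamma)=c(\Gamma)=\eta(\Gamma)$. A disconnected graph with two vertices has negative degree. For a larger one, translate a smallest component along $L(\R^j)$ and use Remark \ref{motion}.

For (d), dilate $\Gamma_1$ about $v$ and use Remark \ref{motion}. For (e), reflect the points of $U$ in the midpoint of $v_1$ and $v_2$. This is a fiberwise involution off a null set. It turns the directions of the edges of $\Gamma$ meeting $U$ into the opposites of those of $\Gamma'$, and the antipodal maps and the change of orientation together give $(-1)^{nk+jl}$.

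The last assertion is Lemma \ref{vanishing}.
\end{proof}

\begin{rem}
In \cite{Yos1}, one divides by the relations themselves and declares $d$ to be zero on graphs of negative degree. The identity $dJ=Jd$ holds under this convention too, since $J$ vanishes on those graphs. So Lemma \ref{J} and the proof of Theorem \ref{decorated} apply to it unchanged.
\end{rem}

Let $\overline{A}=\ker\eta$, and let $Z=\bigoplus_{k\geq 0}A\otimes\overline{A}[1]^{\otimes k}$ be the bar complex $B(A,A,\R)$ with the shuffle product. It is a commutative dg algebra containing $A$, and $Z=\R\oplus\overline{Z}$ with $\overline{Z}$ its augmentation ideal. The complex $\overline{Z}$ is acyclic, a contraction being $a_0[a_1|\cdots|a_k]\mapsto\pm[a_0-\eta(a_0)|a_1|\cdots|a_k]$.

\begin{prop}[Chen \cite{Che}]
\label{chen}
Let $Y$ be a manifold with corners, and let $\gamma:Y\times[0,1]\to\Inj$ be smooth with $\gamma_1=\iota$. With Koszul signs, the iterated integral
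\[
\overline{J}_\gamma(a_0[a_1|\cdots|a_k])=\pm\,\gamma_0^*J(a_0)\wedge\int_{0\leq t_1\leq\dots\leq t_k\leq 1}\gamma_{t_1}^*J(a_1)\wedge\dots\wedge\gamma_{t_k}^*J(a_k)
\]
is a morphism of dg algebras $Z\to\OdR(Y)$. Over an open set where $\gamma\equiv\iota$, it vanishes on $\overline{Z}$.
\end{prop}

\begin{proof}
We recall the argument to make clear that it needs no hypothesis on $A^0$. The shuffle triangulation of a product of simplices shows that $\overline{J}_\gamma$ is multiplicative. In Stokes' theorem on the simplex, the interior and the faces $t_1=0$ and $t_i=t_{i+1}$ give the bar differential. The face $t_k=1$ gives zero, since $J(a_k)$ pulls back to $\eta(a_k)=0$ at $\iota$ by Lemma \ref{J}. The last assertion holds for the same reason.
\end{proof}

\subsection{The integrals $\overline{I}: DGC_{n,j}\to\OdR(\Kbar)$}
\label{integrals}

\begin{definition}[\cite{Yos1}]
A \textit{decorated graph} is a connected labeled graph with an element $z_v$, equal to $1$ or lying in $\overline{Z}$, at each black vertex $v$. Every vertex that is not stable must be black with $z_v\in\overline{Z}$. Some black vertex must lie on a dashed edge or have $z_v\in\overline{Z}$. The complex $DGC_{n,j}$ is spanned by decorated graphs, multilinearly in the decorations, subject to (a) with Koszul signs for the decorations. Its differential is $d_V+d_H$, where $d_V$ applies the differential of $Z$ to the decorations and
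\[
d_H\Gamma=\sum_{S\subset V,\ |S|\geq 2}\sigma(S)\ \Gamma/S\bullet\Gamma_S .
\]
Here $\Gamma/S\bullet\Gamma_S$ is $\Gamma/S$ with the decoration $(\prod_{v\in S}z_v)\cdot\Gamma_S$ at $[S]$. If $S$ is all white, $\Gamma_S$ is a scalar by (c) and multiplies the graph.
\end{definition}

The black vertices with $z_v=1$ and no dashed edge are the ones called internal in \cite{Yos1}.

Let $T$ be a twist of a family $(f_q)_{q\in X}$. Let $\gamma:X\times\R^j\times[0,1]\to\Inj$ be a smooth homotopy from the twisted derivative $L$ to $\iota$, equal to $\iota$ for $x$ outside a compact set. For a decorated graph, put
\[
I_{T,\gamma}(\Gamma)=\int_{C_\Gamma}\omega_T(\Gamma)\wedge\bigwedge_{v\ \mathrm{black}}\overline{J}_\gamma(z_v)(q,x_v)\ \in\OdR(X).
\]
Yoshioka's map $\overline{I}$ is the case where $X$ is a simplex of $\Kbar$, $f_q=f_{q,0}$, $T=1$ and $\gamma(q,x,t)=(df_{q,t})_x$. It agrees with $I$ on graphs whose decorations are all $1$.

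\begin{theorem}[Theorem \ref{main1}]
\label{decorated}
Every map $I_{T,\gamma}$ is a cochain map. In particular, so is $\overline{I}: DGC_{n,j}\to\OdR(\Kbar)$.
\end{theorem}

\begin{proof}
Put $\zeta_v=\overline{J}_\gamma(z_v)$. By Proposition \ref{chen}, this form has compact support if $z_v\in\overline{Z}$, so the face formula \eqref{stokes} applies. Since $\overline{J}_\gamma$ commutes with $d$, the first term on its right-hand side is $I_{T,\gamma}(d_V\Gamma)$. Since $\overline{J}_\gamma$ is multiplicative and restricts to $L^*J$ on $A$, the sum over $S$ is $I_{T,\gamma}(d_H\Gamma)$.
\end{proof}

\subsection{Relationship between $\overline{I}$ and $\widehat{I}$}
\label{relationship}

Let $p: DGC_{n,j}\to PGC_{n,j}$ kill the graphs with a decoration in $\overline{Z}$ and keep the others. It is a surjective cochain map, because $\overline{Z}$ is a differential ideal and $\Gamma_S\equiv\eta(\Gamma_S)$ modulo $\overline{Z}$.

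\begin{theorem}[Theorem \ref{main2}, second part]
\label{comparison}
The map $p$ is a quasi-isomorphism, and $\overline{I}$ is cochain homotopic to $\widehat{I}\circ p$.
\end{theorem}

\begin{proof}
For the first claim we unwind the spectral sequence argument of \cite{Yos1}. With the differential $d_V$, the kernel of $p$ is a direct sum of coinvariants, under finite groups, of shifted complexes $\overline{Z}^{\otimes k}$ with $k\geq 1$. Hence it is $d_V$-acyclic. The map $d_V$ preserves the number of vertices, and $d_H$ lowers it. If $\alpha\in\ker p$ is a cocycle, its component with the most vertices is therefore $d_V\alpha'$ for some $\alpha'\in\ker p$ with as many vertices. The cocycle $\alpha-d\alpha'$ has fewer vertices, and induction shows that $\alpha$ is exact in $\ker p$.

For the second claim, take a simplex of $\Kbar$ and let $X=\Delta^m\times[0,1]$, with coordinates $(q,s)$. Use the embeddings $f_{q,0}$, the twist $T^s_q$ of Lemma \ref{twist}, and the homotopy
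\[
\gamma(q,s,x,t)=(df_{q,\,s+(1-s)t})_x .
\]
By Theorem \ref{decorated}, $I_{T,\gamma}$ is a cochain map to $\OdR(\Delta^m\times[0,1])$, and it is compatible with faces and degeneracies. At $s=0$ it is $\overline{I}$. At $s=1$ we have $\gamma\equiv\iota$, so it is $\widehat{I}\circ p$. Integration over $s$ gives the homotopy.
\end{proof}

In particular, the map induced by $\widehat{I}$ on cohomology does not depend on the choices in Lemma \ref{twist}.

\begin{rem}[The case $j=1$]
\label{j=1}
Let $j=1$ and $n\geq 3$. Graphs then have no solid edges. Instead their black vertices are linearly ordered, and configurations respect the order. A set $S$ can collide only if its black vertices are consecutive, and two black vertices with no edge take the place of the solid unit graph.

In the proof of Lemma \ref{vanishing}, apply Step 1 to white vertices only. Step 2 is unchanged, as it uses stability only for white vertices. In the remaining case the graph has no edges, so $\omega(\Gamma)=1$ while $\dim B_\Gamma=|V|-2>0$. An infinite face now also records the position of $\ast$ in the order, which does not affect the proof of Proposition \ref{formula}. Hence Theorem \ref{plain} holds for $j=1$. Theorems \ref{decorated} and \ref{comparison} hold as well, for any choice of relations in $A_{n,1}$ which is respected by $J$ and makes the unit graphs and the all-white graphs scalars. Subsections \ref{integrals} and \ref{relationship} use nothing else about the relations.
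\end{rem}

\end{document}
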